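\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\eps}{\varepsilon}

\title{Copulas Farthest from an Arbitrary Product Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 49Q22; Secondary 60E15, 62H05, 62H20, 06A07}
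\keywords{Optimal transport, Wasserstein distance, copulas, measures of dependence, total positivity, Gini mean difference, linear extensions}

\begin{document}

\begin{abstract}
Catalano and Lavenant conjectured, and Ansari proved, that the two diagonal copulas are the farthest from the uniform law on the square in 2-Wasserstein distance. We show that the same two copulas are farthest from \emph{every} product measure on the plane with finite second moment. More generally, the antidiagonal copula is farthest from every totally positive law. The maximal distance is expressed by a Gini mean difference. The proof rests on a rearrangement, available between any two planar laws, whose coordinates increase along two complementary cones. The theorem fails in dimension three and higher, and for every nonuniform atomless marginal. We also construct a smooth symmetric law whose monotone and antimonotone couplings are not the farthest from independence.
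\end{abstract}

\maketitle

\section{Introduction}

How far from independence can a joint law be once its marginals are fixed? The question arises whenever a Wasserstein distance is used to measure dependence, because its answer is the constant that turns the distance into a coefficient in $[0,1]$. We denote by $\Pcal_2(\R^n)$ the probability measures with finite second moment and by $\Pi(\alpha,\beta)$ the couplings of $\alpha$ and $\beta$, and we put
\[
  W_2^2(\alpha,\beta):=\min_{\kappa\in\Pi(\alpha,\beta)}\int|x-y|^2\,d\kappa(x,y).
\]

The dependence between two random variables with continuous distribution functions is encoded by their copula. We view it as an element of $\Pi(\lambda,\lambda)$, where $\lambda$ is uniform on $[0,1]$. Increasing and decreasing dependence correspond to
\[
  \pi_+:=\Law(V,V),\qquad \pi_-:=\Law(V,1-V),\qquad V\sim\lambda .
\]
Mordant and Segers \cite{MoSe} proposed to measure dependence by the excess transport cost to a product reference measure $\rho=\rho_1\otimes\rho_2$. For a copula $\pi$ this excess is
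\[
  \mathcal T_\rho(\pi):=W_2^2(\rho,\pi)-W_2^2(\rho_1,\lambda)-W_2^2(\rho_2,\lambda).
\]
If $\rho$ is absolutely continuous, it vanishes only at the independent copula \cite[Lemma~2.1]{MoSe}.

To our knowledge, the maximum of $\mathcal T_\rho$ has been determined for two references. For the standard Gaussian measure, Schrott \cite{Sc} showed that it is attained at $\pi_\pm$. For $\rho=\lambda\otimes\lambda$, the same conclusion was conjectured by Catalano and Lavenant \cite[Remark~3]{CaLa} and proved by Ansari \cite{An}. Each proof relies on the shape of the reference: the first on Gaussian isoperimetry, the second on a Lipschitz estimate for convolution with the uniform density. The effect of the choice of reference is raised as a question in \cite[Remark~2]{CaLa}.

\subsection{Result for product measures}
We prove that $\pi_\pm$ are maximizers for every choice of reference. Throughout the paper, $D:=X-X'$, where $X$ and $X'$ are independent with law $\rho$.

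\begin{theorem}\label{thm:product}
Let $\rho_1,\rho_2\in\Pcal_2(\R)$ and $\rho=\rho_1\otimes\rho_2$. Then
\[
  \max_{\pi\in\Pi(\lambda,\lambda)}\mathcal T_\rho(\pi)
  =\mathcal T_\rho(\pi_+)=\mathcal T_\rho(\pi_-)
  =\tfrac12\,\E\min\{|D_1|,|D_2|\}.
\]
If each $\rho_i$ is equivalent to Lebesgue measure on an open interval, there are no other maximizers.
\end{theorem}

The two factors may be different, skewed, multimodal or discrete, and their tails are restricted only by the second moment. For uniform factors the maximum is Ansari's constant $1/10$. It equals $(2-\sqrt2)/\sqrt\pi$ for standard Gaussian factors and $1/4$ for standard exponential ones.

Since the reference is arbitrary, we may take it to be the product of the marginals of the data. This gives a transport measure of dependence whose normalization is explicit for all continuous marginals.

\begin{corollary}\label{cor:marginals}
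Let $\rho_1,\rho_2\in\Pcal_2(\R)$ have continuous distribution functions $F_1,F_2$, and let $\rho=\rho_1\otimes\rho_2$. For $\nu\in\Pi(\rho_1,\rho_2)$ set
\[
  \mathcal D(\nu):=\inf_{\kappa\in\Pi(\rho,\nu)}
  \int\sum_{i=1}^2\int_{x_i}^{y_i}\bigl(F_i(y_i)-F_i(t)\bigr)\,dt\;d\kappa(x,y).
\]
Then $0\le\mathcal D(\nu)\le\frac14\E\min\{|D_1|,|D_2|\}$. The lower bound is attained only at $\nu=\rho$. The upper bound is attained at the monotone and the antimonotone coupling.
\end{corollary}

For uniform marginals, the cost in this definition is $\frac12|x-y|^2$.

\subsection{Extension to dependent references}
The reference need not be a product. Theorem~\ref{thm:general} shows that $\pi_-$ is a farthest copula from every law that is totally positive of order two ($\mathrm{TP}_2$). This standard class of positively dependent laws \cite{Le} contains all product measures, all comonotone laws, the normal laws with nonnegative correlation, and the Clayton and Frank copulas with positive parameter. If the reference is not a product and has a positive density on a rectangle, then $\pi_-$ is the only maximizer.

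Both theorems follow from a rearrangement result that makes no assumption on the measures.

\begin{theorem}\label{thm:cone}
Any two Borel probability measures on $\R^2$ have a coupling $\kappa$ such that, for all $(x,y)$ and $(x',y')$ in the support of $\kappa$,
\begin{equation}\label{eq:cone}
\begin{aligned}
  x_1-x_1'>|x_2-x_2'|&\quad\Longrightarrow\quad y_1\ge y_1',\\
  x_2-x_2'>|x_1-x_1'|&\quad\Longrightarrow\quad y_2\ge y_2'.
\end{aligned}
\end{equation}
\end{theorem}

For a smooth map, \eqref{eq:cone} says that the Jacobian is diagonally dominant. Like the Knothe--Rosenblatt rearrangement, the condition is preserved by increasing transformations of $y_1$ and $y_2$. Like Brenier's \cite{Br}, it treats the two coordinates symmetrically.

\subsection{Limits of the result}
Both the dimension and the uniform marginals in Theorem~\ref{thm:product} are essential. By a signed diagonal copula on $[0,1]^n$ we mean the law of a vector each of whose entries is $V$ or $1-V$.

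\begin{theorem}\label{thm:limits}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $n\ge3$ there is a product measure on $\R^n$ from which no signed diagonal copula is a farthest copula.
\item Let $\mu\in\Pcal_2(\R)$ be atomless and not uniform on an interval. Then there is a product measure on $\R^2$ from which neither the monotone nor the antimonotone coupling is farthest in $\Pi(\mu,\mu)$.
\item There is a symmetric $\mu\in\Pcal_2(\R)$ with a smooth positive density such that neither of these two couplings is farthest from $\mu\otimes\mu$ in $\Pi(\mu,\mu)$.
\end{enumerate}
\end{theorem}

By (ii), passing to ranks is, up to an affine map, the only continuous standardization of the marginals under which monotone dependence is maximal for all references. Part (iii) answers in the negative, for general $\mu$, the question that motivates \cite{Sc}. The example in (i) has unequal factors, and we do not know whether there is one with equal factors.

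\subsection{Related literature}
Transport measures of dependence are surveyed in \cite{CaLa}. See \cite{MoSz,NiStMu} for sharp bounds when the product carries the $\ell_1$ metric. The closest works are \cite{Sc} and \cite{An}. The former fixes a Gaussian reference and allows any common marginal in any dimension, whereas we fix uniform marginals and free the reference. The latter introduced the strategy of constructing a good, not necessarily optimal, coupling to a given copula. We follow that strategy with a different coupling.

The finite form of Theorem~\ref{thm:cone} is known in another language. It is the surjectivity theorem of Gaetz and Gao \cite{GaGa} for the weak order on permutations, which implies Sidorenko's inequality for linear extensions \cite{Si}. We include a short direct proof, which like theirs starts from an extremal configuration. The same two cone orders are used by Alberti, Cs\"ornyei and Preiss \cite{AlCsPr} to cover planar sets by Lipschitz graphs. We have not seen these ideas applied to Wasserstein distances.

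\subsection{Organization}
Section~\ref{sec:outline} explains the argument for product measures, assuming that all couplings are given by smooth maps. Section~\ref{sec:prelim} records two facts about covariances and proves Theorem~\ref{thm:cone}. Section~\ref{sec:main} proves the $\mathrm{TP}_2$ theorem and deduces Theorem~\ref{thm:product} and Corollary~\ref{cor:marginals}. Section~\ref{sec:limits} proves Theorem~\ref{thm:limits}.

\section{Outline of the argument for product measures}\label{sec:outline}

This section is informal and is not used in the proofs. Let $T$ transport $\rho=\rho_1\otimes\rho_2$ to a copula $\pi$. A small transport cost is the same as a large value of $\sum_i\Cov(X_i,T_i(X))$. Each $T_i(X)$ is uniform, so it is equal to its own rank. The covariances can therefore be computed from pairwise comparisons:
\begin{equation}\label{eq:formal}
  4\sum_{i=1}^2\Cov\bigl(X_i,T_i(X)\bigr)
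  =\E\sum_{i=1}^2 D_i\,\sgn\bigl(T_i(X)-T_i(X')\bigr).
\end{equation}
For the optimal map to $\pi_\pm$, the right-hand side is $\E|D_1\pm D_2|=\E\max\{|D_1|,|D_2|\}$. We have to reach at least this value for every $\pi$.

\subsection{Proof of the inequality}
Let $T$ satisfy \eqref{eq:cone}. In \eqref{eq:formal}, the coordinate with the larger $|D_i|$ then has the favorable sign and contributes $\max\{|D_1|,|D_2|\}$. It remains to see that the other coordinate contributes a nonnegative amount on average.

The points $X$ and $X'$ are opposite corners of an axis-parallel rectangle. Because $\rho$ is a product, the two diagonals of this rectangle are equally likely. Suppose that the rectangle is wider than it is high, so that the second coordinate is the one in question. The function $T_2$ increases along both vertical sides. It cannot also decrease from the lower to the upper end of both diagonals, since the four inequalities would form a cycle. Hence at most one diagonal has the unfavorable sign, and the average over the two is nonnegative.

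\subsection{Characterization of equality cases}
By \eqref{eq:cone}, each level curve of $T_2$ is the graph of a 1-Lipschitz function of $x_1$. If it has a chord of slope in $(-1,1)$, then it crosses both vertical sides of some wide rectangle. Both diagonals of that rectangle have the favorable sign, and the inequality is strict. For a maximizer, the level curves of $T_2$ are therefore lines of slope $\pm1$, and so are those of $T_1$. Equality also forces $T$ to be optimal, hence a gradient. The two families of lines then have the same direction, which means that $\pi=\pi_\pm$.

\section{Preliminaries on covariances and rearrangements}\label{sec:prelim}

\subsection{Maximal covariance}
For random vectors write $\Cov(X,Y):=\sum_i\Cov(X_i,Y_i)$. Let $\MC(\alpha,\beta)$ be the maximum of this quantity over $X\sim\alpha$ and $Y\sim\beta$. With $m_\alpha$ the mean and $\Var\alpha$ the trace of the covariance matrix,
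\begin{equation}\label{eq:W-MC}
  W_2^2(\alpha,\beta)=|m_\alpha-m_\beta|^2+\Var\alpha+\Var\beta-2\MC(\alpha,\beta).
\end{equation}
Among laws $\beta$ with given one-dimensional marginals, maximizing $W_2(\alpha,\beta)$ is thus the same as minimizing $\MC(\alpha,\beta)$.

The first lemma is the classical covariance formula for Gini's mean difference; see \cite{LeYi}.

\begin{lemma}\label{lem:gini}
Let $Z$ be a square integrable real random variable, let $U\sim\lambda$, and let $(Z',U')$ be an independent copy of $(Z,U)$. Then
\[
  4\Cov(Z,U)=\E\bigl[(Z-Z')\sgn(U-U')\bigr].
\]
Consequently, $\MC(\Law Z,\lambda)=\frac14\E|Z-Z'|$, and for every $\rho\in\Pcal_2(\R^2)$,
\begin{equation}\label{eq:diagonal}
  \MC(\rho,\pi_\pm)=\tfrac14\E|D_1\pm D_2|.
\end{equation}
\end{lemma}

\begin{proof}
We have $\E[\sgn(U-U')\mid Z,U]=2U-1$. By symmetry, the right-hand side of the first identity equals $2\E[Z(2U-1)]=4\Cov(Z,U)$. It is at most $\E|Z-Z'|$, with equality if $Z$ is a nondecreasing function of $U$. Taking $Z=X_1\pm X_2$ gives \eqref{eq:diagonal}.
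\end{proof}

The second lemma is a standard envelope formula, needed only in Section~\ref{sec:limits}.

\begin{lemma}\label{lem:envelope}
Fix the laws of two square integrable pairs $(X,\dot X)$ and $(Y,\dot Y)$ of vectors in $\R^n$. Let $\mathcal K_0$ be the set of couplings of these pairs that maximize $\Cov(X,Y)$. As $\eps\downarrow0$,
\[
  \MC\bigl(\Law(X+\eps\dot X),\Law(Y+\eps\dot Y)\bigr)
  =\MC(\Law X,\Law Y)
  +\eps\max_{\mathcal K_0}\bigl[\Cov(\dot X,Y)+\Cov(X,\dot Y)\bigr]+o(\eps).
\]
\end{lemma}

\begin{proof}
By gluing, the left-hand side is the maximum of $\Cov(X+\eps\dot X,Y+\eps\dot Y)$ over all couplings of the two pairs. These couplings form a $W_2$-compact set, on which the three coefficients of this polynomial in $\eps$ are continuous. Testing with $\mathcal K_0$ gives the lower bound. For the upper bound, note that every cluster point of maximizers as $\eps\downarrow0$ lies in $\mathcal K_0$.
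\end{proof}

\subsection{Rearrangement along two cones}
In a matching between two finite sets, each edge inherits the values of any function defined on either set.

\begin{lemma}[Gaetz--Gao \cite{GaGa}]\label{lem:finite}
Let $\mathcal X$ and $\mathcal Y$ be finite sets of equal size. Let $u,v\colon\mathcal X\to\R$ and $a,b\colon\mathcal Y\to\R$ be injective. There is a perfect matching between $\mathcal X$ and $\mathcal Y$ in which any two edges $k,l$ with $u_k<u_l$ satisfy
\[
  v_k<v_l\ \Longrightarrow\ a_k<a_l,
  \qquad\qquad
  v_k>v_l\ \Longrightarrow\ b_k<b_l .
\]
\end{lemma}

\begin{proof}
Picture the edge $k$ as the point $(u_k,a_k)$. Write $k\prec l$ if $u_k<u_l$ and $a_k<a_l$, and write $k\nwarrow l$ if $u_k<u_l$ and $a_k>a_l$. Both relations are transitive. Call a perfect matching \emph{admissible} if
\begin{equation}\label{eq:admissible}
  k\nwarrow l\quad\Longrightarrow\quad v_k>v_l\ \text{ and }\ b_k<b_l .
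\end{equation}
The matching in which $a$ increases with $u$ is admissible. Choose an admissible matching for which the list of $a$-values, read in order of increasing $u$, is lexicographically largest.

Call a pair of edges $(i,j)$ \emph{bad} if $i\prec j$, $v_i>v_j$ and $b_i>b_j$. An admissible matching without bad pairs has the asserted property. Suppose then that there is a bad pair, and choose one with $u_j-u_i$ minimal. If $i\prec k\prec j$, neither $(i,k)$ nor $(k,j)$ is bad. Hence $k$ is of one of two types:
\[
  \text{\emph{high}:}\quad v_k>v_i,\ b_k<b_j;
  \qquad\qquad
  \text{\emph{low}:}\quad v_k<v_j,\ b_k>b_i .
\]
We use these two words only for edges with $i\prec k\prec j$.

Consider the high edges $k$ for which there is no high $k'$ with $k\nwarrow k'$. Together with $i$ and $j$, they form a chain
\[
  i=k_0\prec k_1\prec\dots\prec k_{r+1}=j .
\]
Every other high edge $k$ satisfies $k\nwarrow k_s$ for some $s$. In the same way, the low edges $l$ for which there is no low $l'$ with $l'\nwarrow l$ give a chain $i=l_0\prec l_1\prec\dots\prec l_{q+1}=j$. Remove the edges of both chains and insert the following ones:
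\begin{itemize}
\item for $0\le s\le r$, the edge $n_s$ from the $\mathcal X$-end of $k_s$ to the $\mathcal Y$-end of $k_{s+1}$;
\item for $0\le t\le q$, the edge $m_t$ from the $\mathcal X$-end of $l_{t+1}$ to the $\mathcal Y$-end of $l_t$.
\end{itemize}
The result is a perfect matching, and
\begin{equation}\label{eq:separated}
  v_{n_s}\ge v_i>v_j\ge v_{m_t},
  \qquad
  b_{n_s}\le b_j<b_i\le b_{m_t}.
\end{equation}
The first entry of the list that changes is $a_i$, which increases to $a_{k_1}$. We therefore obtain a contradiction once we show that the new matching is admissible.

Negating all of $u,v,a,b$ preserves admissibility and exchanges the roles of the two chains. So it suffices to check \eqref{eq:admissible} for pairs containing some $n_s$. Below, $k$ denotes an edge that was not removed.

\smallskip
\noindent\emph{Case 1: $k\nwarrow n_s$.} Then $k\nwarrow k_s$ and $k\nwarrow k_{s+1}$. Hence $v_k>v_{k_s}=v_{n_s}$ and $b_k<b_{k_{s+1}}=b_{n_s}$.

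\smallskip
\noindent\emph{Case 2: $n_s\nwarrow k$.} Now $u_k>u_{k_s}\ge u_i$ and $a_k<a_{k_{s+1}}\le a_j$.
\begin{itemize}
\item If $u_k>u_j$, then $j\nwarrow k$ and $k_{s+1}\nwarrow k$. So $v_k<v_j<v_{n_s}$ and $b_k>b_{n_s}$.
\item If $a_k<a_i$, then $k_s\nwarrow k$ and $i\nwarrow k$. So $v_k<v_{n_s}$ and $b_k>b_i>b_{n_s}$.
\item Otherwise $i\prec k\prec j$. If $k$ is low, both inequalities follow from \eqref{eq:separated}. If $k$ were high, we would have $k\nwarrow k_{s'}$ for some $s'$. Then $u_{k_{s'}}>u_{k_s}$ and $a_{k_{s'}}<a_{k_{s+1}}$, that is, $s<s'<s+1$, which is impossible.
\end{itemize}

\noindent\emph{Case 3: both edges are new.} The edges $n_s$ form a $\prec$-chain. If $n_s\nwarrow m_t$, then \eqref{eq:separated} gives \eqref{eq:admissible}. Finally, $m_t\nwarrow n_s$ would imply $l_{t+1}\nwarrow k_s$, and hence $v_{m_t}>v_{n_s}$ by admissibility of the old matching. This contradicts \eqref{eq:separated}.
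\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Approximate the two measures weakly by uniform measures on sets $\mathcal X_N$ and $\mathcal Y_N$ of $N$ points. After a small perturbation, the functions
\[
  u=x_1+x_2,\quad v=x_1-x_2\quad\text{on }\mathcal X_N,
  \qquad
  a=y_1,\quad b=y_2\quad\text{on }\mathcal Y_N
\]
are injective. The first hypothesis in \eqref{eq:cone} reads $u>u'$, $v>v'$, and the second reads $u>u'$, $v<v'$. Thus Lemma~\ref{lem:finite} gives couplings $\kappa_N$ satisfying \eqref{eq:cone}. They are tight, and any weak cluster point $\kappa$ is a coupling of the given measures. Each point of the support of $\kappa$ is a limit of points in the supports of the $\kappa_N$ along the chosen subsequence. The violation of \eqref{eq:cone} is an open condition, so $\kappa$ satisfies \eqref{eq:cone}.
\end{proof}

\section{General result and proof}\label{sec:main}

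A probability measure $\rho$ on $\R^2$ is $\mathrm{TP}_2$ if
\begin{equation}\label{eq:tp2}
  \rho(A\times B)\,\rho(A'\times B')\ \ge\ \rho(A'\times B)\,\rho(A\times B')
\end{equation}
for all intervals such that $A$ lies to the left of $A'$ and $B$ lies to the left of $B'$. This holds in particular if $\rho$ has a density with $f(s,t)f(s',t')\ge f(s',t)f(s,t')$ for $s<s'$ and $t<t'$.

\begin{theorem}\label{thm:general}
Let $\rho\in\Pcal_2(\R^2)$ be $\mathrm{TP}_2$. Then
\begin{equation}\label{eq:value}
  \max_{\pi\in\Pi(\lambda,\lambda)}W_2^2(\rho,\pi)=W_2^2(\rho,\pi_-)
  =\E\bigl|X-(\tfrac12,\tfrac12)\bigr|^2+\tfrac16-\tfrac12\,\E|D_1-D_2| .
\end{equation}
Suppose in addition that $\rho$ is equivalent to Lebesgue measure on a product $R$ of two open intervals, possibly unbounded.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\rho$ is not a product measure, then $\pi_-$ is the only maximizer.
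\item If $\rho$ is a product measure, the maximizers are $\pi_+$ and $\pi_-$.
\end{enumerate}
\end{theorem}

By reflection, the statement with $\pi_+$ and $\pi_-$ exchanged, and with $D_1+D_2$ in place of $D_1-D_2$, holds for laws satisfying the reverse of \eqref{eq:tp2}.

We first restate total positivity in terms of rectangles. Let $\mathcal R$ be the set of quadruples $(s,s',t,t')$ with $s<s'$ and $t<t'$. Such a rectangle has width $w=s'-s$, height $h=t'-t$ and corners
\[
  x^{00}=(s,t),\qquad x^{10}=(s',t),\qquad x^{01}=(s,t'),\qquad x^{11}=(s',t').
\]
A rectangle is determined by either of the pairs $(x^{00},x^{11})$ and $(x^{10},x^{01})$. Pulling back $\rho\otimes\rho$ by these two identifications gives measures $P$ and $Q$ on $\mathcal R$, respectively. Every symmetric integrable function $e$ on $\R^2\times\R^2$ satisfies
\begin{equation}\label{eq:split}
  \E\,e(X,X')=\E\bigl[e(X,X');\,D_1D_2=0\bigr]
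  +2\int e(x^{00},x^{11})\,dP+2\int e(x^{10},x^{01})\,dQ .
\end{equation}
Condition \eqref{eq:tp2} says that $Q\le P$ on boxes $A\times A'\times B\times B'\subset\mathcal R$. Open subsets of $\mathcal R$ are countable disjoint unions of such boxes, so outer regularity gives $Q\le P$ on all Borel sets.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Upper bound.}
By \eqref{eq:W-MC} and \eqref{eq:diagonal}, formula \eqref{eq:value} amounts to the inequality
\begin{equation}\label{eq:goal}
  \MC(\rho,\pi)\ge\tfrac14\E|D_1-D_2|
  \qquad\text{for all }\pi\in\Pi(\lambda,\lambda).
\end{equation}
We may assume that $\Prob(|D_1|=|D_2|\ne0)=0$. Indeed, for all but countably many $\theta>0$, the $\mathrm{TP}_2$ law of $(X_1,\theta X_2)$ has this property, and both sides of \eqref{eq:goal} are continuous in $\theta$.

Let $\kappa\in\Pi(\rho,\pi)$ be given by Theorem~\ref{thm:cone}, let $\Gamma$ be its support, and disintegrate $\kappa(dx,dy)=\rho(dx)\,\kappa_x(dy)$. Define the symmetric function
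\[
  e(x,x'):=\iint\sum_{i=1}^2(x_i-x_i')\sgn(y_i-y_i')\,d\kappa_x(y)\,d\kappa_{x'}(y')
  -\bigl|(x_1-x_1')-(x_2-x_2')\bigr| .
\]
If $(X,Y)\sim\kappa$, then Lemma~\ref{lem:gini}, applied in each coordinate, gives
\begin{equation}\label{eq:excess}
  4\Cov(X,Y)-\E|D_1-D_2|=\E\,e(X,X').
\end{equation}

Call a pair $(x,x')$ \emph{regular} if, for $\kappa_x\otimes\kappa_{x'}$-almost all $(y,y')$, the points $(x,y)$ and $(x',y')$ lie in $\Gamma$ and $y_i\ne y_i'$ for $i=1,2$. Since $\lambda$ has no atoms, $\rho\otimes\rho$-almost every pair is regular. For a regular pair that agrees in one coordinate, \eqref{eq:cone} gives $e=0$. So the first term in \eqref{eq:split} vanishes.

Now take a rectangle with $w>h$, and let $y^{ij}\sim\kappa_{x^{ij}}$ be independent. If $(x^{00},x^{11})$ is regular, then $y_1^{11}>y_1^{00}$ almost surely by \eqref{eq:cone}. Therefore
\[
  e(x^{00},x^{11})=w+h\,\E\sgn(y_2^{11}-y_2^{00})-(w-h)
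  =2h\,\Prob(y_2^{11}>y_2^{00})\ge0 .
\]
If $(x^{10},x^{01})$ is regular, then $y_1^{10}>y_1^{01}$ almost surely, and
\[
  e(x^{10},x^{01})=w+h\,\E\sgn(y_2^{01}-y_2^{10})-(w+h)
  =-2h\,\Prob(y_2^{01}<y_2^{10}).
\]
Suppose that both pairs are regular. Applied to the vertical sides, \eqref{eq:cone} gives $y_2^{00}\le y_2^{01}$ and $y_2^{10}\le y_2^{11}$. Hence $y_2^{01}<y_2^{10}$ implies $y_2^{00}<y_2^{11}$, and
\begin{equation}\label{eq:rectangle}
  e(x^{00},x^{11})+e(x^{10},x^{01})
  =2h\,\Prob\bigl(y_2^{11}>y_2^{00},\ y_2^{01}>y_2^{10}\bigr)\ge0 .
\end{equation}
For $h>w$ the same holds with the two coordinates exchanged. Rectangles with $w=h$ are null for $P$ and $Q$.

The pair $(x^{00},x^{11})$ is regular $P$-almost everywhere. Because $Q\le P$, both pairs are regular $Q$-almost everywhere. By \eqref{eq:split},
\begin{equation}\label{eq:sum}
  \E\,e(X,X')=2\int e(x^{00},x^{11})\,d(P-Q)
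  +2\int\bigl[e(x^{00},x^{11})+e(x^{10},x^{01})\bigr]\,dQ\ \ge\ 0 .
\end{equation}
Together with \eqref{eq:excess}, this proves \eqref{eq:goal}.

\medskip
\noindent\emph{Characterization of equality cases.}
Let $\rho$ be equivalent to Lebesgue measure on $R$, and let $\pi$ be a maximizer. No rescaling was needed above, so $\kappa$ is an optimal coupling and both integrals in \eqref{eq:sum} vanish. By Brenier's theorem \cite{Br}, $\kappa$ is induced by a map $T=\nabla\varphi$ with $\varphi$ convex on $R$. Fix a set $E\subset R$ of full measure on which $(x,T(x))\in\Gamma$.

The measure $Q$ is equivalent to Lebesgue measure on the rectangles with corners in $R$. By \eqref{eq:rectangle}, almost no such rectangle with $w>h$ satisfies
\begin{equation}\label{eq:forbidden}
  T_2(x^{11})>T_2(x^{00})\qquad\text{and}\qquad T_2(x^{01})>T_2(x^{10}).
\end{equation}

For $\tau\in(0,1)$ define
\[
  g_\tau(s):=\inf\bigl\{z_2+|s-z_1|:\ z\in E,\ T_2(z)>\tau\bigr\}.
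\]
The set in the infimum is nonempty, because $T_2$ is uniformly distributed under $\rho$. By \eqref{eq:cone}, $g_\tau(x_1)\ge x_2$ for every $x\in E$ with $T_2(x)\le\tau$, and such points exist. Thus $g_\tau$ is finite and 1-Lipschitz. On $E$ we have $T_2>\tau$ strictly above its graph and $T_2\le\tau$ strictly below it. Let $L_\tau$ be the intersection of the graph with $R$. It is nonempty because $R$ is connected and $0<\rho(T_2>\tau)<1$.

Suppose that $p,p'\in L_\tau$ satisfy $|p_2-p_2'|<p_1'-p_1$. For small $\delta>0$, the rectangle
\[
  \bigl(p_1,\ p_1',\ \min\{p_2,p_2'\}-\delta,\ \max\{p_2,p_2'\}+\delta\bigr)
\]
has its corners in $R$ and satisfies $w>h$. Its upper corners lie strictly above the graph and its lower corners strictly below. These conditions are open, so \eqref{eq:forbidden} holds on a set of positive measure, a contradiction.

Hence any two points of $L_\tau$ lie on a line of slope $\pm1$, and consequently all of $L_\tau$ lies on one such line. The function $x_2-g_\tau(x_1)$ has constant sign on each of the two convex parts into which this line cuts $R$. It follows that $\{T_2>\tau\}$ agrees almost everywhere with $H_\tau^+$ or $H_\tau^-$. Here $H_\tau^\pm$ denotes the half-plane of the form $\{x_2\pm x_1>c\}$ that has $\rho$-measure $1-\tau$.

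The indicators of $\{T_2>\tau\}$, $H_\tau^+$ and $H_\tau^-$ are continuous functions of $\tau$ with values in $L^1(\rho)$, and the last two never coincide. As $(0,1)$ is connected, the sign does not depend on $\tau$. Thus $T_2$ is almost everywhere a nondecreasing function of $x_2+\sigma_2x_1$ for some $\sigma_2\in\{-1,1\}$. By symmetry, $T_1$ is a nondecreasing function of $x_1+\sigma_1x_2$.

In the sense of distributions on $R$,
\[
  \sigma_1\,\partial_1T_1=\partial_2T_1=\partial_1T_2=\sigma_2\,\partial_2T_2 .
\]
Both $\partial_1T_1$ and $\partial_2T_2$ are nonzero nonnegative measures, so $\sigma_1=\sigma_2$. The two coordinates of $T$ are then monotone functions of the same random variable, and $\pi\in\{\pi_+,\pi_-\}$.

Finally, \eqref{eq:diagonal} and \eqref{eq:split} give
\[
  \MC(\rho,\pi_+)-\MC(\rho,\pi_-)=\int\min\{w,h\}\,d(P-Q).
\]
This vanishes exactly when $P=Q$, that is, when the density satisfies $f(s,t)f(s',t')=f(s',t)f(s,t')$ almost everywhere. Integrating over $(s',t')$ shows that this identity characterizes product measures.
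\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
A product measure is $\mathrm{TP}_2$. Its differences $D_1$ and $D_2$ are independent and symmetric, so $\E|D_1\pm D_2|=\E\max\{|D_1|,|D_2|\}$. By \eqref{eq:W-MC} and Lemma~\ref{lem:gini},
\begin{equation}\label{eq:T}
  \mathcal T_\rho(\pi)=\tfrac12\E|D_1|+\tfrac12\E|D_2|-2\MC(\rho,\pi).
\end{equation}
The assertions now follow from \eqref{eq:diagonal}, \eqref{eq:goal} and Theorem~\ref{thm:general}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:marginals}]
Let $\Psi_i$ be a primitive of $F_i$. The $i$-th term of the cost is $(y_i-x_i)F_i(y_i)-\Psi_i(y_i)+\Psi_i(x_i)$. If $X_i$ and $Y_i$ both have law $\rho_i$, its expectation is
\[
  \Cov\bigl(Y_i,F_i(Y_i)\bigr)-\Cov\bigl(X_i,F_i(Y_i)\bigr)
  =\tfrac14\E|D_i|-\Cov\bigl(X_i,F_i(Y_i)\bigr).
\]
The variable $F_i(Y_i)$ determines $Y_i$ almost surely. By \eqref{eq:T}, we get $\mathcal D(\nu)=\frac12\mathcal T_\rho(\pi)$, where $\pi$ is the copula of $\nu$, and the infimum is attained. Theorem~\ref{thm:product} gives the upper bound and its attainment. The cost is nonnegative and vanishes only if $F_i(x_i)=F_i(y_i)$ for both $i$. Hence $\mathcal D(\nu)=0$ forces $X=Y$ almost surely, that is, $\nu=\rho$. The converse is clear.
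\end{proof}

\section{Counterexamples}\label{sec:limits}

By \eqref{eq:W-MC}, in each part of Theorem~\ref{thm:limits} we need a coupling whose maximal covariance with the reference is strictly smaller than that of the monotone candidates. The first construction uses a joint mix in the sense of \cite{WaWa}, that is, a coupling with a constant weighted sum.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(i)]
It suffices to treat $n=3$, since further factors can be taken to be Dirac masses. Let $X_1,X_2,X_3$ be independent and uniform on $\{\pm4\}$, $\{\pm3\}$ and $\{\pm2\}$, respectively, and let $\rho$ be their joint law. By symmetry, all signed diagonal copulas have the same maximal covariance with $\rho$. We translate copulas to $[-\frac12,\frac12]^3$.

The sum $S=X_1+X_2+X_3$ is uniform on $\{\pm1,\pm3,\pm5,\pm9\}$. Put $\Phi(s):=\frac12\E|s-S|$, and define
\[
  \varphi(x):=\Phi(x_1+x_2+x_3),
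  \qquad
  \psi(y):=\max_{x\in\operatorname{supp}\rho}\bigl[\ip{x}{y}-\varphi(x)\bigr].
\]
Every copula $\pi$ satisfies
\[
  \MC(\rho,\pi)\le\int\varphi\,d\rho+\int\psi\,d\pi .
\]
Equality holds for the diagonal. Indeed, if $V\sim\lambda$ is comonotone with $S$, then $V-\frac12$ is a subgradient of $\Phi$ at $S$.

On the support of $\rho$, the function $\varphi$ is minimal exactly at $\pm x^0$, where $x^0=(-4,3,2)$. Hence, for some $\delta\in(0,\frac12)$,
\[
  \psi(y)=|\langle x^0,y\rangle|-\Phi(1)\qquad\text{on }[-\delta,\delta]^3 .
\]
There is a triangle with side lengths $4,3,2$, so there are unit vectors in $\R^3$ with $4e_1=3e_2+2e_3$. Let $\Theta$ be uniform on the unit sphere. By Archimedes' theorem, each $Y_i:=\delta\ip{\Theta}{e_i}$ is uniform on $[-\delta,\delta]$, while $\langle x^0,Y\rangle=0$. Replace the part of the diagonal inside $[-\delta,\delta]^3$ by $2\delta\Law(Y)$. This produces a copula for which $\int\psi\,d\pi$ is smaller by $\delta^2$.
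\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(ii)]
Let $\mu$ be atomless, with quantile function $q$. Suppose that for every product reference, the monotone or the antimonotone coupling is farthest. We show that $q$ is affine.

Fix $m\in(0,\frac14)$. A \emph{block} is an interval $J=[a,a+m]\subset(0,1)$. For a block, put
\[
  G(J):=\int_J\!\int_J|q(s)-q(t)|\,ds\,dt=2\int_J(t-a)(a+m-t)\,dq(t).
\]
Let $J_1,\dots,J_r$ be disjoint blocks forming a family that is invariant under $t\mapsto1-t$. We claim that
\begin{equation}\label{eq:blocks}
  \sum_{j=1}^rG(J_j)\le\sum_{j=1}^rG(K_j)
  \qquad\text{for all disjoint blocks }K_1,\dots,K_r .
\end{equation}

To see this, set $\zeta(t):=\lambda([0,t]\setminus\bigcup_jJ_j)$. Let $\rho_1=\zeta_\#\lambda$, and let $\rho_2$ be uniform on $[0,\eps]$. For a measure-preserving map $\sigma$ of $(0,1)$ that sends each $J_j$ isometrically onto a block, let $\pi_\sigma$ be the law of $Y=(q(V),q(\sigma(V)))$.

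We apply Lemma~\ref{lem:envelope} with $X=(X_1,0)$ and $\dot X=(0,U)$, where $X_1\sim\rho_1$ and $U\sim\lambda$ are independent. As $\mu$ is atomless, the couplings in $\mathcal K_0$ are those with $X_1=\zeta(V)$. Given $X_1$, the variable $V$ is either determined or uniform on one of the $J_j$. Lemma~\ref{lem:gini}, applied conditionally on $X_1$, therefore gives
\[
  \MC(\rho_1\otimes\rho_2,\pi_\sigma)
  =\MC(\rho_1,\mu)+\frac{\eps}{4m}\sum_{j=1}^rG(\sigma(J_j))+o(\eps).
\]
For both $\sigma(t)=t$ and $\sigma(t)=1-t$, the sum is $\sum_jG(J_j)$. Comparison with an interval exchange that sends $J_j$ to $K_j$ proves \eqref{eq:blocks}.

Let $c$ be the infimum of $G(K)+G(K')$ over disjoint blocks. By \eqref{eq:blocks}, $G(J)+G(1-J)=c$ for every block $J$ avoiding $\frac12$. If $K$ and $K'$ are disjoint blocks avoiding $\frac12$, then
\[
  \bigl[G(K)+G(K')\bigr]+\bigl[G(1-K)+G(1-K')\bigr]=2c .
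\]
Each bracket is at least $c$, so each equals $c$. Every block avoiding $\frac12$ belongs to a triple of pairwise disjoint blocks of this kind, and therefore has $G=c/2$.

Up to normalization, $G$ is the convolution of $dq$ with an approximate identity. Letting $m\downarrow0$ shows that $dq$ is a constant multiple of Lebesgue measure on $(0,1)\setminus\{\frac12\}$. Finally, \eqref{eq:blocks} for the single block centered at $\frac12$ rules out an atom of $dq$ at $\frac12$. Hence $q$ is affine and $\mu$ is uniform on an interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(iii)]
Let $Z$ be symmetric with
\[
  \Prob(Z=0)=\tfrac12,\qquad \Prob(Z=1)=\tfrac3{16},\qquad \Prob(Z=\tfrac32)=\tfrac1{16}.
\]
Let $\dot Z$ be an independent fair sign on $\{|Z|=\frac32\}$ and zero elsewhere, and let $\mu_\eps:=\Law(Z+\eps\dot Z)$. This law is symmetric, so its monotone and antimonotone couplings are equally far from $\mu_\eps\otimes\mu_\eps$.

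The monotone coupling is the law of $Y+\eps\dot Y$ with $Y=(Z,Z)$ and $\dot Y=(\dot Z,\dot Z)$. We obtain a competitor with the same marginals by changing $\dot Y$ to $(\dot Z,-\dot Z)$ on $\{Z=\frac32\}$. Apply Lemma~\ref{lem:envelope} to both, with $(X_1,\dot X_1)$ and $(X_2,\dot X_2)$ independent copies of $(Z,\dot Z)$.

The couplings in $\mathcal K_0$ are those that make $X_1+X_2$ and $Z$ comonotone. The event $A=\{X_1\ge1,\,X_2\ge1\}$ has probability $\frac1{16}$. We have $X_1+X_2\ge2$ on $A$ and $X_1+X_2\le\frac32$ off $A$. Hence $A=\{Z=\frac32\}$ almost surely under every coupling in $\mathcal K_0$, and the first-order term is maximized separately on $A$ and on its complement. The two maximization problems differ only in the term
\[
  \tfrac1{16}\max\E\bigl[(X_1\pm X_2)\dot Z\bigm|A\bigr]
  =\tfrac1{16}\min_{c\in\R}\E\bigl[\,|X_1\pm X_2-c|\bigm|A\bigr].
\]
Given $A$, we can write $X_i=1+\frac12B_i$ with independent Bernoulli variables $B_i$ of mean $\frac14$. Both $B_1+B_2$ and $B_1-B_2$ have median zero. The minimum is therefore $\frac14$ for the plus sign and $\frac3{16}$ for the minus sign. So the maximal covariance of the competitor is smaller by $\eps/256+o(\eps)$.

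Fix $\eps>0$ for which the inequality is strict, and set $\mu:=\mu_\eps*N(0,\delta^2)$. The competitor convolved with $N(0,\delta^2I_2)$ belongs to $\Pi(\mu,\mu)$. As $\delta\downarrow0$, this coupling, the two monotone couplings and $\mu\otimes\mu$ converge in $W_2$ to their counterparts for $\mu_\eps$. The strict inequality thus persists for small $\delta$.
\end{proof}

\end{document}
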